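\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cP}{{\cal P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\1}{{\bf 1}}

\begin{document}

\title{Nonnegative Unbiased Estimators: \\ What Rare Events Forbid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exact Monte Carlo methods rely on estimators that are both unbiased and
nonnegative. Given independent unbiased estimates of $m$, for which functions
$f$ can one build such an estimator of $f(m)$? For inputs on a half-line, Jacob
and Thiery (2015) conjectured that only power series with nonnegative
coefficients qualify. This paper shows that their class is exactly what can be
approximated, uniformly over input laws, with a bounded number of observations,
and that the true class is far larger. A nonzero $f$ qualifies if and only if it
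is nondecreasing, left-continuous, and vanishes at most polynomially at the
endpoint. This is a case of a characterization for convex sets in any dimension.
For a broad class of smooth $f$, the estimator can be given finite variance and
finite expected cost. We also characterize the admissible functions when the
inputs are real-valued and obey a known tail bound.
\end{abstract}

\section{Introduction}

The pseudo-marginal method of Beaumont (2003) and Andrieu and Roberts (2009) is
a basic tool of computational statistics. It samples exactly from a posterior
distribution whose likelihood cannot be evaluated, provided that a nonnegative
unbiased estimate of the likelihood can be simulated. Often the quantity one can
estimate is not quite the quantity one needs. One has estimates of a likelihood
and wants a fractional power of it, or has estimates of a log-likelihood and
wants its exponential.

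Jacob and Thiery (2015) formulated the resulting problem. A procedure is fed
independent draws from an unknown law with mean $m$. It must stop after finitely
many draws and return a nonnegative number with expectation $f(m)$. They call
such a procedure a {\em factory} for $f$. If the draws may be any real numbers,
they show that only constants have factories. If the draws lie in a compact
interval, they determine which continuous functions do. For draws in
$[a,\infty)$, which is the case of likelihood estimates, they leave a gap. It is
necessary that $f$ be nondecreasing, and it is sufficient that
$f(m)=\sum_k c_k(m-a)^k$ with all $c_k\ge0$. They conjecture that the sufficient
condition is also necessary. We know of no later work that identifies the class.

Our starting point is an argument from finance. Zame (2022) asks whether
continuous trading is a limit of trading at finitely many dates. He observes
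that a nonnegativity constraint must hold even on events of tiny probability.
Sending the shock on such an event to infinity forces sign restrictions on the
coefficients of any strategy with finitely many trades. These restrictions do
not weaken as dates are added, so they survive passage to the limit. In our
problem observations take the place of trading dates, the sign of the output
takes the place of the wealth constraint, and a rare large observation takes the
place of the shock.

Theorem 1 carries out this argument. It shows that the conjectured class is
exactly the class that rules with a bounded number of observations can
approximate, uniformly over input laws with a given mean. For a rule with no
last observation, the argument leaves a single inequality. Theorem 2, our main
result, shows that the consequences of this inequality are the {\em only}
obstruction. This solves the half-line problem and its analogue for convex sets
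in $\R^d$. Theorem 3 obtains finite variance and finite expected cost for a
class of smooth functions that includes all positive powers. Theorem 4 treats
real-valued inputs with a known tail bound. It implies that a known variance
bound does not yield a factory for $e^m$, while a known exponential moment bound
does.

Several ingredients come from earlier work. Contamination by a rare observation
goes back to Bahadur and Savage (1956), and Jacob and Thiery use it for their
negative results. The link between fixed sample sizes and polynomials is due to
Halmos (1946). Bernstein polynomials and polynomial lower bounds are central to
the theory of Bernoulli factories, where inputs and outputs are bounded; see
Keane and O'Brien (1994), Nacu and Peres (2005), and Paes Leme and Schneider
(2023). Random truncation of a series is used by McLeish (2011) and Rhee and
Glynn (2015).

The closest construction is the antithetic multilevel estimator of Blanchet and
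Glynn (2015). When $f$ is concave, its increments are nonnegative by Jensen's
inequality. This remark already contradicts the conjecture, although we have not
seen it used for that purpose. It applies only to concave functions, and it does
not locate the boundary of the class.

\section{Framework}

\subsection{Inputs}

Fix a convex Borel set $\cX\subset\R^d$. A {\em law} is a probability measure
$\pi$ on $\cX$ with a finite mean, written $m(\pi)$. A {\em model} is a set
$\cP$ of laws. Unless we say otherwise, the model consists of all laws on $\cX$.
The observations $X_1,X_2,\dots$ are independent draws from an unknown
$\pi\in\cP$. Convergence of laws always means weak convergence.

\subsection{Rules and Factories}

Let $U$ be uniform on $(0,1)$ and independent of the observations. It supplies
all auxiliary randomness. A {\em rule} consists of
\begin{itemize}
\item[(i)] a stopping time $N\ge0$ for the filtration
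$\sigma(U,X_1,\dots,X_n)$, almost surely finite under every $\pi\in\cP$;
\item[(ii)] an output $Y=y_N(U,X_1,\dots,X_N)$, where each $y_n$ is a Borel
function with values in $[0,\infty)$.
\end{itemize}
The rule is a {\em factory} for $f$ if $E_\pi Y=f(m(\pi))$ for every
$\pi\in\cP$.

\subsection{Positive Series}

A functional $F$ on $\cP$ is a {\em positive series} if there are Borel
functions $\varphi_n:\cX^n\to[0,\infty]$, with $\varphi_0$ a constant, such that
\begin{equation}\label{series}
F(\pi)=\sum_{n\ge0}\int\varphi_n\,d\pi^n\qquad\mbox{for all }\pi\in\cP .
\end{equation}
By Tonelli's theorem, countable sums and finite products of positive series are
positive series, with the convention $0\cdot\infty=0$. The proofs of all lemmas
are in Appendix B.

\begin{lemma}\label{lem:series}
A finite nonnegative function $f$ has a factory if and only if
$\pi\mapsto f(m(\pi))$ is a positive series.
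\end{lemma}

No term of (\ref{series}) can be offset by another. Suppose that $f$ has a
factory, that $\delta_x$ and $\pi$ belong to $\cP$, and that
$\pi(\{x\})\ge\ep$. Keeping only the samples $(x,\dots,x)$ gives
\begin{equation}\label{rare}
f(m(\pi))\ \ge\ q_x(\ep):=\sum_{n\ge0}\varphi_n(x,\dots,x)\,\ep^n,
\qquad\mbox{where } q_x(1)=f(x).
\end{equation}
Note that $q_x(\ep)\uparrow f(x)$ as $\ep\uparrow1$. Moreover, if $f(x)>0$ then
$q_x(\ep)\ge c\,\ep^n$ for some $c>0$ and some $n$.

\section{Simple Rules}

In this section $\cX=[0,\infty)$. A rule is {\em simple} if $N$ is bounded by a
constant. Theorem 1 identifies the functions that simple rules can approximate,
and Example 1 measures the failure for the square root.

\begin{theorem}\label{thm:simple}
For $f:[0,\infty)\to[0,\infty)$ the following are equivalent.
\begin{itemize}
\item[(a)] $f(m)=\sum_kc_km^k$ for all $m\ge0$, with every $c_k\ge0$.
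\item[(b)] $f$ has a factory such that, for every $t\ge0$,
$$\sup_{\pi:\,m(\pi)=t}E_\pi\big[Y\1_{\{N>n\}}\big]\to0
\quad\mbox{as } n\to\infty .$$
\item[(c)] There are simple rules with outputs $Y_j$ such that, for every
$t\ge0$,
$$\sup_{\pi:\,m(\pi)=t}\big|E_\pi Y_j-f(t)\big|\to0
\quad\mbox{as } j\to\infty .$$
\end{itemize}
\end{theorem}

The proof is in Appendix A. It rests on the following computation. Take a rule
with $N\le n$, and for $0\le t\le x$ let
$$\pi_{t,x}=(1-t/x)\,\delta_0+(t/x)\,\delta_x .$$
This law has mean $t$. Write $e(t)$ for the expected output under it, and assume
that $e(t)$ is finite for some $t\in(0,x)$. Grouping samples of length $n$ by
the number of entries equal to $x$ gives
$$e(t)=\sum_{k=0}^na_k\,t^k(1-t/x)^{n-k}.$$
However unlikely these samples are, the output on them is nonnegative, so every
$a_k\ge0$. Thus $A(t)=\sum_ka_kt^k$ is a polynomial with nonnegative
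coefficients, and
\begin{equation}\label{sandwich}
(1-nt/x)\,A(t)\ \le\ e(t)\ \le\ A(t).
\end{equation}

\medskip
\noindent{\bf Example 1 } Let $f(m)=\sqrt m$. Suppose that a rule with $N\le n$
has absolute bias at most $\eta$ under $\pi_{0,x}$, $\pi_{1,x}$ and $\pi_{4,x}$,
where $x>4n$. Since $A$ is convex, $A(1)\le\frac34A(0)+\frac14A(4)$. Then
(\ref{sandwich}) yields
\begin{equation}\label{gap}
1-\eta\ \le\ \frac34\,\eta+\frac{2+\eta}{4(1-4n/x)} .
\end{equation}
Letting $x\to\infty$ shows that the worst bias over laws with mean in $[0,4]$ is
at least $1/4$, whatever $n$ may be. The rule $Y=\frac14+\frac12X_1$ attains
this bound. In the worst case, no fixed number of observations does better than
one.

Now take $x=40n$. Then (\ref{gap}) gives $\eta>1/5$. Applying this to
$Y\1_{\{N\le n\}}$, we see that every factory for $\sqrt m$ has
$E[Y\1_{\{N>x/40\}}]>1/5$ under one of the three laws. So a factory must be
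prepared to take a number of observations proportional to the size of an
outlier. $\Box$

\section{General Rules}

Theorem 1 depends on choosing the outlier $x$ after the number of observations
has been fixed. When that number is unbounded this order of choices is not
available, but (\ref{rare}) still holds. To use it, define for $x,m\in\cX$
$$\kappa_x(m)=\sup\big\{\ep\in[0,1):\ m\in\ep x+(1-\ep)\cX\big\}.$$
This measures how much probability a law with mean $m$ can put on $x$. Since
$\cX$ is convex, $\kappa_x$ is concave, and $\kappa_x(x)=1$.

Call $x$ {\em regular} if $\kappa_x$ is continuous on $\cX$. Every interior
point is regular, because then $1-\kappa_x(m)$ is the Minkowski gauge of $\cX-x$
evaluated at $m-x$. Every point of a polyhedron is regular as well. Indeed, if
$\cX=\{\ell_1\ge0,\dots,\ell_r\ge0\}$ with the $\ell_i$ affine, then
\begin{equation}\label{poly}
\kappa_x(m)=\min\Big\{1,\ \min_{i:\,\ell_i(x)>0}\ell_i(m)/\ell_i(x)\Big\}.
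\end{equation}

\begin{theorem}\label{thm:general}
Let $D\subset\cX$ be any set of regular points, and let $\cP$ consist of all
laws on $\cX$ with mean in $D$. A function $f:D\to[0,\infty)$ has a factory if
and only if the following hold for every $x\in D$.
\begin{itemize}
\item[(a)] If $m_j\in D$ and $\kappa_x(m_j)\to1$, then
$\liminf_jf(m_j)\ge f(x)$.
\item[(b)] If $f(x)>0$, there are $c>0$ and $n\ge1$ such that
$f(m)\ge c\,\kappa_x(m)^n$ for all $m\in D$.
\end{itemize}
\end{theorem}

The proof is in Appendix A. Necessity is a reading of (\ref{rare}). For
sufficiency we use the following lemma, which holds for every model.

\begin{lemma}\label{lem:build}
Let $F:\cP\to[0,\infty)$ be lower semicontinuous. Suppose there is a continuous
positive series $P$ such that $P\le F$, and $P(\pi)>0$ whenever $F(\pi)>0$. Then
$F$ is a positive series.
\end{lemma}

\medskip
\noindent{\bf Example 2 } Take $D=\cX=[a,\infty)$. By (\ref{poly}),
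$\kappa_a\equiv1$, and $\kappa_x(m)=\min\{1,(m-a)/(x-a)\}$ for $x>a$. So
$\kappa_x(m_j)\to1$ exactly when $\liminf m_j\ge x$, and (a) says that $f$ is
nondecreasing and left-continuous. For such $f$, condition (b) is automatic at
$x=a$, and it is the same condition at all $x>a$ with $f(x)>0$. We obtain the
answer to the question of Jacob and Thiery:
\begin{quote}
{\em A function $f:[a,\infty)\to[0,\infty)$, not identically zero, has a factory
if and only if it is nondecreasing, left-continuous, and satisfies
$f(m)\ge c\min\{m-a,1\}^n$ for some $c>0$ and $n\ge1$.}
\end{quote}
With $a=0$, there are factories for $\sqrt m$, for the Cantor function (extended
by $1$), and for $1+\1_{\{m>1\}}$. There are none for $1+\1_{\{m\ge1\}}$, for
$(m-1)^+$, or for $e^{-1/m}$.

Other input sets are handled in the same way.
\begin{itemize}
\item If $D=\cX=\R$, then $\kappa_x\equiv1$, so only constants have factories.
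This recovers the theorem of Jacob and Thiery.
\item If $D=\cX=[0,1]$, a nonzero $f$ has a factory if and only if it is lower
semicontinuous and $f(m)\ge c\,m^n(1-m)^n$ for some $c>0$ and $n$. Continuity
is not needed.
\item If $\cX$ is a closed convex cone and $D$ is its interior, (a) says that
$f$ is nondecreasing in the order of the cone and that $f(\ep x)\to f(x)$ as
$\ep\uparrow1$. For instance, the least eigenvalue of a positive definite mean
has a factory based on positive semidefinite observations. $\Box$
\end{itemize}

\section{Variance and Cost}

Theorem 2 says nothing about efficiency. A finite expected number of
observations is easy to arrange, as the proof of Lemma 1 shows, but the variance
may then be infinite. For smooth functions we can have both, with no moment
assumptions beyond the natural ones. Here again $\cX=[0,\infty)$.

\begin{theorem}\label{thm:efficient}
Let $f:[0,\infty)\to[0,\infty)$ be continuous. Suppose that on $(0,\infty)$ it
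is $C^3$, with $f'>0$ and
$$m|f''(m)|+m^2|f'''(m)|\le Cf'(m)$$
for some constant $C$. Then $f$ has a factory with $E_\pi N<\infty$ for every
law $\pi$, and $E_\pi Y^2<\infty$ for every $\pi$ with finite variance.
\end{theorem}

The hypothesis covers $m^\beta$ for all $\beta>0$, $\log(1+m)$ and $m/(1+m)$. It
also covers functions that are neither concave nor convex, such as
$\int_0^m(2+\sin\log s)\,ds$.

The proof, in Appendix A, uses the truncated means
$$M(t)=\int\min\{y,t\}\,d\pi(y)=\int_0^t\pi\big((s,\infty)\big)\,ds .$$
Suppose $\pi\ne\delta_0$ and $t>0$. An exponential variable with rate $M(t)$ can
be simulated from the observations, by a device also used by Huber (2017). Draw
fresh observations $X$, each with a fresh uniform variable $V$, until $X>tV$.
The number $K$ of draws is geometric with success probability $M(t)/t$. Add $K$
independent standard exponential variables and divide by $t$. The result is
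exponential with rate $M(t)$, and it uses $t/M(t)$ observations on average.

\begin{lemma}\label{lem:exp}
Let $g>0$ be $C^2$ on $(0,\infty)$, with
$\lambda|g'(\lambda)|+\lambda^2|g''(\lambda)|\le Cg(\lambda)$. From independent
exponential variables with unknown rate $\lambda$ one can construct $Z\ge0$ with
$EZ=g(\lambda)$ and $EZ^2\le C'g(\lambda)^2$. The number of variables used is
independent of their values and has mean at most $C'$. The constant $C'$ depends
only on $C$.
\end{lemma}

\medskip
\noindent{\bf Example 3 } For $f(m)=m^\beta$ with $0<\beta<1$, a single
exponential variable is enough.
\begin{enumerate}
\item Observe $X_1$. If $X_1=0$, return $0$.
\item Draw $s$ uniformly from $(0,X_1)$ and set $t=\max\{s,1\}$.
\item Simulate an exponential variable $T$ with rate $M(t)$, as above.
\item Return $X_1T^{1-\beta}/\Gamma(2-\beta)$ if $s\le1$, and $\beta$ times this
number if $s>1$.
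\end{enumerate}
Let $\pi\neq\delta_0$. Given $X_1$ and $s$, the mean of
$T^{1-\beta}/\Gamma(2-\beta)$ is $M(t)^{\beta-1}$. Therefore
$$EY=M(1)^{\beta-1}\int_0^1M'(s)\,ds+\int_1^\infty\beta M(s)^{\beta-1}M'(s)\,ds
=m^\beta .$$
Since $M(t)\ge M(1)$, we also have
$$EN\le1+\frac{1+m}{M(1)},\qquad
EY^2\le\frac{\Gamma(3-2\beta)}{\Gamma(2-\beta)^2}\,M(1)^{2\beta-2}\,EX_1^2 .$$
So any nonnegative unbiased likelihood estimator can be turned into one for the
tempered likelihood, and the pseudo-marginal method then applies. The sample
size grows in proportion to a large first observation, which is the scale that
Example 1 requires. $\Box$

\section{Known Tail Bounds}

Estimates of a log-likelihood are usually not bounded on either side, so Theorem
2 permits only constants. One may hope that information about the tails will
help. We now determine how much it helps.

Let $\cX=\R$. Let $\Psi:[0,\infty)\to[0,\infty)$ be convex, with $\Psi(0)=0$ and
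$\Psi(y)/y\to\infty$. Write $w(y)=1+\Psi(|y|)$, and assume that
\begin{equation}\label{doubling}
w(2y)\le C\,w(y)^k\qquad\mbox{for all }y,
\end{equation}
for some $C$ and some integer $k\ge1$. This allows $\Psi(y)=(y/\sigma)^p$ with
$p>1$, and $\Psi(y)=\exp((y/\sigma)^p)-1$ with $p\ge1$.

\begin{theorem}\label{thm:tails}
Let $D\subset\R$, and let $\cP$ consist of the laws with $m(\pi)\in D$ and
$$\int\Psi(|y-m(\pi)|)\,d\pi(y)\le1 .$$
A function $f:D\to[0,\infty)$, not identically zero, has a factory if and only
if it is lower semicontinuous and $f\ge c\,w^{-n}$ on $D$ for some $c>0$ and
$n\ge1$.
\end{theorem}

The proof is in Appendix A.

\medskip
\noindent{\bf Example 4 } Let $f(m)=e^m$ and $D=\R$. The lower bound matters
only as $m\to-\infty$. A factory therefore exists if and only if
$\Psi(y)\ge e^{\gamma y}$ for some $\gamma>0$ and all large $y$. A known bound
on the variance, or on any other polynomial central moment, is not enough. A
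known exponential moment bound is enough.

If instead $D=[a,\infty)$, then $f\ge e^a$, and a variance bound suffices. In
that case only the mean is bounded below. The observations themselves may be
arbitrarily negative. $\Box$

\section{Conclusion}

Nonnegativity restricts unbiased estimation because it must hold on rare
samples. With a bounded number of observations, this forces every power series
coefficient of $f$ to be nonnegative. With an unbounded number, on a half-line,
it forces only monotonicity, semicontinuity and a polynomial lower bound. Every
function that meets these conditions has a factory.

Three questions remain. First, Theorem 3 gives a sufficient condition for finite
variance and finite expected cost, and we do not know a necessary and sufficient
one. Second, the factories of Theorems 2 and 4 come from an approximation
argument. A practical factory for $e^m$ in the settings of Example 4 would be
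useful. Third, Theorem 2 does not cover means at points that are not regular,
such as points on the boundary of a disc.

\section*{References}

\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=2pt}
\item Andrieu, C. and G. O. Roberts (2009), ``The pseudo-marginal approach for
efficient Monte Carlo computations,'' {\em Annals of Statistics} 37, 697--725.
\item Bahadur, R. R. and L. J. Savage (1956), ``The nonexistence of certain
statistical procedures in nonparametric problems,'' {\em Annals of Mathematical
Statistics} 27, 1115--1122.
\item Beaumont, M. A. (2003), ``Estimation of population growth or decline in
genetically monitored populations,'' {\em Genetics} 164, 1139--1160.
\item Blanchet, J. H. and P. W. Glynn (2015), ``Unbiased Monte Carlo for
optimization and functions of expectations via multi-level randomization,''
{\em Proceedings of the 2015 Winter Simulation Conference}.
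\item Halmos, P. R. (1946), ``The theory of unbiased estimation,'' {\em Annals
of Mathematical Statistics} 17, 34--43.
\item Huber, M. (2017), ``A Bernoulli mean estimate with known relative error
distribution,'' {\em Random Structures and Algorithms} 50, 173--182.
\item Jacob, P. E. and A. H. Thiery (2015), ``On nonnegative unbiased
estimators,'' {\em Annals of Statistics} 43, 769--784.
\item Keane, M. S. and G. L. O'Brien (1994), ``A Bernoulli factory,'' {\em ACM
Transactions on Modeling and Computer Simulation} 4, 213--219.
\item McLeish, D. (2011), ``A general method for debiasing a Monte Carlo
estimator,'' {\em Monte Carlo Methods and Applications} 17, 301--315.
\item Nacu, \c{S}. and Y. Peres (2005), ``Fast simulation of new coins from
old,'' {\em Annals of Applied Probability} 15, 93--115.
\item Paes Leme, R. and J. Schneider (2023), ``Multiparameter Bernoulli
factories,'' {\em Annals of Applied Probability} 33.
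\item Rhee, C.-H. and P. W. Glynn (2015), ``Unbiased estimation with square root
convergence for SDE models,'' {\em Operations Research} 63, 1026--1043.
\item Zame, W. R. (2022), ``Asset trading in continuous time: a cautionary
tale,'' arXiv preprint.
\end{list}

\section*{Appendix A: Proofs of Theorems 1--4}

\begin{proof}[\bf Proof of Theorem 1]
Assume (a). Choose $N$ independently of the observations, with probability
$2^{-n-1}$ for the value $n\ge0$, and return $Y=2^{N+1}c_NX_1\cdots X_N$. This
is a factory, and $E_\pi[Y\1_{\{N>n\}}]=\sum_{k>n}c_km(\pi)^k$. So (b) holds.

If (b) holds, stop at $\min\{N,j\}$ and return $Y_j=Y\1_{\{N\le j\}}$. This
gives (c).

Assume (c), and let the $j$th rule use at most $n_j\ge1$ observations. Put
$x_j=jn_j$ and apply (\ref{sandwich}) to the laws $\pi_{t,x_j}$. For large $j$
the expected output at $t=1$ is finite. So we obtain polynomials
$A_j(t)=\sum_ka_{jk}t^k$, with $a_{jk}\ge0$, such that
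$$(1-t/j)A_j(t)\ \le\ E_{\pi_{t,x_j}}Y_j\ \le\ A_j(t)\qquad\mbox{for }0\le t<j .$$
By (c), $A_j(t)\to f(t)$ for every $t\ge0$. For every $R>0$ we have
$a_{jk}\le A_j(R)R^{-k}$, and the sequence $A_j(R)$ is bounded. Along a
subsequence, therefore, $a_{jk}\to c_k\ge0$ for all $k$. For $t<R$, dominated
convergence gives $f(t)=\sum_kc_kt^k$. Since $R$ is arbitrary, (a) holds.
\end{proof}

\begin{proof}[\bf Proof of Theorem 2]
{\em Necessity.} Let $x,m\in D$. If $\ep=0$ or $0<\ep<\kappa_x(m)$, convexity
gives $y\in\cX$ with $m=\ep x+(1-\ep)y$. The laws $\delta_x$ and
$\ep\delta_x+(1-\ep)\delta_y$ are in $\cP$, so (\ref{rare}) gives
$f(m)\ge q_x(\ep)$. By monotone convergence,
$$f(m)\ge q_x(\kappa_x(m)).$$
Conditions (a) and (b) now follow from the two properties of $q_x$ noted after
(\ref{rare}).

{\em Sufficiency.} Assume (a) and (b), and that $f$ is not identically zero. We
check the hypotheses of Lemma 2 for $F(\pi)=f(m(\pi))$. For $x\in D$ and
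$k\ge1$, put
$$K_{x,k}(\pi)=\int\kappa_x\Big(\frac{y_1+\dots+y_k}{k}\Big)\,d\pi^k(y).$$
This is a positive series with values in $[0,1]$. It is continuous in $\pi$,
because $\kappa_x$ is bounded and continuous on $\cX$. Jensen's inequality and
the strong law of large numbers give
\begin{equation}\label{jensen}
K_{x,k}(\pi)\le\kappa_x(m(\pi)),\qquad
\lim_{k\to\infty}K_{x,k}(\pi)=\kappa_x(m(\pi)).
\end{equation}

We first show that $F$ is lower semicontinuous. Let $\pi_j\to\pi$ in $\cP$, and
take $x=m(\pi)$. For each $k$,
$$\liminf_j\kappa_x(m(\pi_j))\ \ge\ \lim_jK_{x,k}(\pi_j)=K_{x,k}(\pi).$$
As $k\to\infty$, the right side tends to $\kappa_x(x)=1$. Hence
$\kappa_x(m(\pi_j))\to1$, and (a) gives $\liminf_jF(\pi_j)\ge F(\pi)$.

We next construct $P$. Let $K_x=\sum_{k\ge1}2^{-k}K_{x,k}$. This is a continuous
positive series. By (\ref{jensen}), $K_x(\pi)\le\kappa_x(m(\pi))$, and
$K_x(\pi)>0$ whenever $\kappa_x(m(\pi))>0$.

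As $x$ ranges over $\{f>0\}$, the sets $\{m\in D:\kappa_x(m)>0\}$ are open in
$D$ and cover $\{f>0\}$. Choose a countable subcover, given by points
$x_1,x_2,\dots$. Let $c_i$ and $n_i$ be the constants in (b) for $x_i$. We may
assume $c_i\le1$. Define
$$P=\sum_{i\ge1}2^{-i}c_i\,K_{x_i}^{\,n_i}.$$
The sum converges uniformly, so $P$ is a continuous positive series. By (b),
$c_iK_{x_i}^{n_i}\le F$ for each $i$, so $P\le F$. If $F(\pi)>0$, then
$\kappa_{x_i}(m(\pi))>0$ for some $i$, so $P(\pi)>0$. Lemmas 2 and 1 now give a
factory.
\end{proof}

\begin{proof}[\bf Proof of Theorem 3]
For $\lambda>0$ put
$$g_1(\lambda)=f'(\lambda),\qquad
g_0(\lambda)=\frac{f(\lambda)-f(0)}{\lambda}=\int_0^1f'(u\lambda)\,du .$$
The function $g_1$ satisfies the hypothesis of Lemma 3. So does $g_0$, by
differentiation under the integral sign.

The rule is as follows. Observe $X_1$, and return $f(0)$ if $X_1=0$. Otherwise
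draw $s$ uniformly from $(0,X_1)$ and put $t=\max\{s,1\}$. Using fresh
observations, simulate exponential variables with rate $M(t)$. Apply Lemma 3 to
them, with $g=g_0$ if $s\le1$ and $g=g_1$ if $s>1$, to obtain $Z$. Return
$Y=f(0)+X_1Z$.

The case $\pi=\delta_0$ is trivial. Assume $\pi\ne\delta_0$ and write
$m=m(\pi)$, so that $0<M(1)\le M(t)\le m$. Given $X_1$ and $s$, the mean of $Z$
is
$$\gamma(s)=\begin{cases}g_0(M(1))&\mbox{if }s\le1,\\
f'(M(s))&\mbox{if }s>1.\end{cases}$$
The function $M$ is absolutely continuous, with $M'(s)=\pi((s,\infty))$ almost
everywhere and $M(\infty)=m$. Therefore
\begin{align*}
EY-f(0)&=E\int_0^{X_1}\gamma(s)\,ds=\int_0^\infty\gamma(s)M'(s)\,ds\\
&=\big[f(M(1))-f(0)\big]+\big[f(m)-f(M(1))\big].
\end{align*}
So the rule is a factory.

Given $X_1$ and $s$, each exponential variable uses
$t/M(t)\le(1+X_1)/M(1)$ observations on average. Hence
$EN\le1+C'(1+m)/M(1)$. Finally, let $B$ bound $g_0$ and $g_1$ on the compact
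interval $[M(1),m]$. Then $E(Y-f(0))^2\le C'B^2\,EX_1^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem 4]
We use repeatedly that $\Psi(\theta y)\le\theta\Psi(y)$ for $0\le\theta\le1$.

{\em Necessity.} Let $x,m\in D$ and $\eta=|m-x|$. Suppose first that $\eta$ is
small. With the appropriate sign, the law $(1-\eta)\delta_x+\eta\delta_{x\pm1}$
has mean $m$. Its central $\Psi$-moment is at most
$\Psi(\eta)+\eta\Psi(1)\le2\eta\Psi(1)$, so it lies in $\cP$. By (\ref{rare}),
$f(m)\ge q_x(1-\eta)$. Thus $f$ is lower semicontinuous at $x$.

Now fix $x$ with $f(x)>0$, let $m\in D$ be arbitrary, and put
$\ep=1/(2w(\eta))\le1/2$. Choose $y$ so that $\ep\delta_x+(1-\ep)\delta_y$ has
mean $m$. Then $|y-m|=\ep\eta/(1-\ep)$, and the central $\Psi$-moment is
$$\ep\Psi(\eta)+(1-\ep)\Psi\Big(\frac{\ep\eta}{1-\ep}\Big)\le2\ep\Psi(\eta)\le1 .$$
By (\ref{rare}), $f(m)\ge c\,w(m-x)^{-n}$, with $c>0$ and $n$ independent of
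$m$. If $|m|\ge|x|$, then $w(m-x)\le w(2m)\le Cw(m)^k$. If $|m|<|x|$, then
$w(m-x)\le w(2x)$. Since $w\ge1$, the required lower bound follows.

{\em Sufficiency.} For $\pi\in\cP$, Markov's inequality gives
\begin{equation}\label{markov}
\pi\big(|y-m(\pi)|\ge R\big)\le2/w(R).
\end{equation}
Let $\pi_j\to\pi$ in $\cP$. Tightness and (\ref{markov}) show that the means
$m(\pi_j)$ are bounded. Because $\Psi$ is superlinear, the laws $\pi_j$ are then
uniformly integrable, so $m(\pi_j)\to m(\pi)$. Hence $F(\pi)=f(m(\pi))$ is lower
semicontinuous.

Let $L(\pi)=\int w^{-1}\,d\pi$. This is a continuous positive series, and it is
strictly positive. Write $m=m(\pi)$ and split the integral according to whether
$|y-m|<|m|/2$. By (\ref{markov}), $L(\pi)\le3/w(m/2)$. By (\ref{doubling}),
$L(\pi)^k\le3^kC/w(m)$. Thus
$$P=c\,(3^kC)^{-n}L^{kn}$$
satisfies $0<P\le F$. Lemmas 2 and 1 give a factory.
\end{proof}

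\section*{Appendix B: Proofs of Lemmas 1--3}

\begin{proof}[\bf Proof of Lemma 1]
Given a factory, let $\varphi_n$ be the integral of $y_n\1_{\{N=n\}}$ over the
auxiliary variable $U$. Tonelli's theorem gives (\ref{series}).

Conversely, suppose that (\ref{series}) holds for $F(\pi)=f(m(\pi))$. Since $F$
is finite, the set $\{\varphi_n=\infty\}$ is $\pi^n$-null for every $\pi\in\cP$.
Redefine $\varphi_n$ to be $0$ on that set. Choose $N$ independently of the
observations, with probability $2^{-n-1}$ for the value $n\ge0$, and return
$2^{N+1}\varphi_N(X_1,\dots,X_N)$.
\end{proof}

\begin{proof}[\bf Proof of Lemma 2]
Let $\cP'=\{\pi\in\cP:P(\pi)>0\}$, which we may assume is nonempty. On $\cP'$
the functional $G=F/P$ is finite, lower semicontinuous and at least $1$. It
suffices to find a positive series $H$ that equals $G$ on $\cP'$. For then $PH$
is a positive series that equals $F$ on $\cP'$, and both vanish on the rest of
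$\cP$.

Choose continuous functions $\psi_1,\psi_2,\dots:\R^d\to[0,1]$ whose integrals
determine weak convergence. Let $Q=[0,1]^{\mathbb N}$, with a metric $\rho$ for
the product topology, and put $z(\pi)=(\int\psi_k\,d\pi)_{k\ge1}\in Q$. For
$j\ge1$ and $z\in Q$ define
$$g_j(z)=\inf_{\nu\in\cP'}\big[G(\nu)+j\rho(z,z(\nu))\big].$$
The functions $g_j$ are continuous on $Q$, at least $1$, and nondecreasing in
$j$.

Fix $\pi\in\cP'$. Clearly $g_j(z(\pi))\le G(\pi)$. Let $\nu_j$ attain the
infimum at $z(\pi)$ to within $1/j$. Then
$j\rho(z(\pi),z(\nu_j))\le G(\pi)+1$, so $\nu_j\to\pi$. Lower semicontinuity now
gives $g_j(z(\pi))\uparrow G(\pi)$.

Put $h_j=(1-2^{-j})g_j$. Then $h_1>0$ and $h_{j+1}-h_j\ge2^{-j-1}$, and
$h_j(z(\pi))\uparrow G(\pi)$ for $\pi\in\cP'$.

Call a function on $Q$ {\em admissible} if it is a finite sum, with nonnegative
coefficients, of finite products of factors $z_k$ and $1-z_k$. Such a product,
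evaluated at $z(\pi)$, is the $\pi^n$-integral of a product of factors
$\psi_k(y_i)$ and $1-\psi_k(y_i)$. So $B(z(\pi))$ is a positive series whenever
$B$ is admissible.

Every positive continuous function $u$ on $Q$ is a uniform limit of admissible
functions. Indeed, by uniform continuity, setting all but the first $r$
coordinates to $0$ changes $u$ by little when $r$ is large. The resulting
function on $[0,1]^r$ is the uniform limit of its Bernstein polynomials. Their
coefficients are values of $u$, so they are admissible.

We now choose admissible $B_1,B_2,\dots$ whose partial sums
$S_j=B_1+\dots+B_j$ satisfy
$$h_j<S_j<h_{j+1}\qquad\mbox{on }Q .$$
Suppose $S_{j-1}<h_j$, which is true for $S_0=0$. Then
$u=\frac12(h_j+h_{j+1})-S_{j-1}$ is positive and continuous. Any admissible
$B_j$ with $|B_j-u|<2^{-j-2}$ completes the step. The positive series
$H(\pi)=\sum_jB_j(z(\pi))$ equals $G$ on $\cP'$.
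\end{proof}

\begin{proof}[\bf Proof of Lemma 3]
All constants below depend only on $C$. Integrating the bound on $g'$ gives
\begin{equation}\label{growth}
g(\mu)\le g(\lambda)\max\{\mu/\lambda,\ \lambda/\mu\}^C .
\end{equation}
Put $q=C+2$ and consider integers $n\ge4q$. Let $S_n$ be the sum of the first
$n$ exponential variables, and let $G_n=g(n/S_n)$. The variable $\lambda S_n$
has the Gamma$(n)$ distribution, so the moments of $\lambda S_n/n$ of orders
$\pm2C$ are bounded in $n$. By (\ref{growth}), $EG_n^2\le C_1g(\lambda)^2$.
Since $G_n\to g(\lambda)$ almost surely, it follows that $EG_n\to g(\lambda)$.

Let $R=2S_n/S_{2n}$. Then $R/2$ has the Beta$(n,n)$ distribution and is
independent of $S_{2n}$. With $\ell=2n/S_{2n}$ we have $G_n=g(\ell/R)$ and
$G_{2n}=g(\ell)$. So $H_n=E[G_n\mid S_{2n}]$ is a function of $S_{2n}$ that does
not involve $\lambda$.

Fix $\ell$ and let $h(r)=g(\ell/r)$. Writing $\mu=\ell/r$, we have
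$h''(r)=(2\mu g'(\mu)+\mu^2g''(\mu))/r^2$. The hypothesis, (\ref{growth}) and
Taylor's theorem give, for $0<r<2$,
$$|h(r)-h(1)-h'(1)(r-1)|\le C_2(r-1)^2(1+r^{-q})\,g(\ell).$$
Now $ER=1$ and $E(R-1)^4=3/((2n+1)(2n+3))$. Also
$$ER^{-2q}=2^{-2q}\,\frac{\Gamma(n-2q)\,\Gamma(2n)}{\Gamma(n)\,\Gamma(2n-2q)}$$
is bounded for $n\ge4q$. By the Cauchy--Schwarz inequality there is a constant
$K>0$ such that
$$|H_n-G_{2n}|\le KG_{2n}/n .$$

Fix an integer $n_0\ge\max\{4q,4K\}$. For $n\ge n_0$ put
$a_n=1-4K/n\in[0,1]$ and
$$\Delta_n=a_{2n}G_{2n}-a_nH_n=\frac{2K}{n}\,G_{2n}+a_n(G_{2n}-H_n).$$
Then $0\le\Delta_n\le3KG_{2n}/n$, and $E\Delta_n=a_{2n}EG_{2n}-a_nEG_n$.

Let $n_j=2^jn_0$. Choose $J\ge0$ independently, with probabilities $p_j$
proportional to $2^{-3j/2}$, and set
$$Z=a_{n_0}G_{n_0}+\Delta_{n_J}/p_J\ \ge\ 0 .$$
The expectations telescope, so $EZ=\lim_ja_{n_j}EG_{n_j}=g(\lambda)$. The second
moment is at most a constant times
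$g(\lambda)^2\sum_j4^{-j}/p_j$, and this sum is finite. The construction uses
$2n_J$ exponential variables, and $En_J=n_0\sum_j2^jp_j$ is finite as well.
\end{proof}

\end{document}
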